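# A short proof of the Kirchberg–Sierakowski theorem on strongly purely infinite crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchberg and Sierakowski proved that an exact, residually properly outer, $G$-separating action of a discrete group on a separable or commutative C\*-algebra $A$ has a strongly purely infinite reduced crossed product. We give a short direct proof. The main observation is that the positive elements of $A$ that are Cuntz below a fixed positive element $b$ of the crossed product form the positive cone of an invariant ideal. Outerness forces the conditional expectation of $b$ into this ideal, and the theorem follows. The proof uses neither filling families, nor diagonalization of $n\times n$ matrices, nor the description of the ideals of the crossed product.

## 1. Introduction

Let $\sigma$ be an action of a discrete group $G$ on a C\*-algebra $A$, and let $B=A\rtimes_r G$ be the reduced crossed product. Write $u_g$ for the canonical unitary multipliers of $B$, so that $u_gau_g^*=\sigma_g(a)$. Write $E\colon B\to A$ for the canonical faithful conditional expectation. Ideals are closed and two-sided. The following definitions are those of [KS1].

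* The action is **exact** if, for every invariant ideal $J$ of $A$, the kernel of $B\to (A/J)\rtimes_rG$ is
$$J\rtimes_rG=\overline{\operatorname{span}}\{xu_g:x\in J,\ g\in G\}.$$

* An automorphism $\alpha$ is **properly outer** if $\|\alpha|_I-\operatorname{Ad}v\|=2$ for every nonzero $\alpha$-invariant ideal $I$ and every unitary multiplier $v$ of $I$. The action is **residually properly outer** if each $\sigma_g$ with $g\ne1$ induces a properly outer automorphism of $A/J$, for every invariant ideal $J\neq A$.

* The action is **$G$-separating** if, for all $a,a'\in A_+$, $d\in A$ and $\varepsilon>0$, there are $s,t\in A$ and $g,h\in G$ with
$$\|s^*as-\sigma_g(a)\|<\varepsilon,\qquad \|t^*a't-\sigma_h(a')\|<\varepsilon,\qquad \|s^*dt\|<\varepsilon .$$

**Theorem** (Kirchberg–Sierakowski [KS1, Theorem 1.1]). *Let $A$ be separable or commutative, and let the action be exact, residually properly outer and $G$-separating. Then for all $b_1,b_2\in B_+$, $c\in B$ and $\varepsilon>0$ there are $s_1,s_2\in B$ with*
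$$\|s_i^*b_is_i-b_i\|<\varepsilon\quad(i=1,2),\qquad \|s_1^*cs_2\|<\varepsilon. \tag{1}$$
*In particular, $B$ is strongly purely infinite.*

Strong pure infiniteness, introduced by Kirchberg and Rørdam [KR2], is the case $b_1=x^2$, $b_2=y^2$, $c=xy$ of (1), for $x,y\in B_+$. We do not assume that $G$ is countable or that $A$ is unital.

### Previous work

The proof in [KS1] depends on the companion paper [KS2] and has the following stages.

1. The ideals of $B$ are identified with the invariant ideals of $A$ ([S]; [KS1, Lemma 3.4 and Remark 3.7]).
2. This is used to show that $A_+$ is a *filling family* for $B$ [KS1, Theorem 3.8].
3. A lemma with norm estimates from [KS2] extends separation from cross terms $du_g$ to all cross terms in $B$ [KS1, Proposition 4.5 and Lemma A.11].
4. Another lemma from [KS2] passes from diagonalization of pairs to diagonalization of $n$-tuples [KS1, Lemma A.10].
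5. A local-to-global theorem shows that a filling family with the diagonalization property forces strong pure infiniteness [KS2, Theorem 1.1]. Its proof covers cut-downs of positive elements by finite sums, transports diagonalization along polar decompositions, and uses [KR2, Lemma 5.9].

Kwaśniewski and Meyer [KM, Section 5] extended the theorem to Fell bundles, again through the filling-family criterion. I know of no simpler proof in the literature.

Two other results are related. Rørdam and Sierakowski [RS, Proposition 2.1] showed that, when $A$ separates the ideals of $B$, the algebra $B$ is purely infinite if and only if the nonzero elements of $A_+$ are properly infinite in $B$ and $E(b)$ is Cuntz below $b$ for all $b\in B_+$. A recent preprint [O] proves, by a much longer argument than the one below, that pure infiniteness always implies strong pure infiniteness. It would still leave the pure infiniteness of $B$ to be established. Neither result is used here.

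### What is new

The theorem is known, and the contribution is its proof, which rests on two simplifications.

* **One ideal replaces the filling-family theory.** For $b\in B_+$, the set $J_b=\{x\in A:x^*x\precsim b\}$ is an invariant ideal of $A$ (Lemma 3). This needs only separation of pairs. One application of outerness, in $A/J_b$, gives $E(b)\in J_b$ (Lemma 4). These two lemmas replace stages 1, 2, 4 and 5.
* **Cross terms are measured between range projections.** The cross terms that can be removed then visibly form a closed, additively closed set (Lemma 1). This replaces the norm estimates of stage 3.

Beyond textbook C\*-algebra theory, the only quoted result is the 1982 lemma of Olesen and Pedersen stated in Section 2. It turns the definition of proper outerness into a norm estimate, and [KS1] quotes it for the same purpose.

Some ingredients have precedents. The ideal $J_b$ is analogous to the ideal $\{x: a\oplus|x|\precsim a\}$ of [KR1, Section 3]. The compression and cut-down in Lemma 4 are standard; see [RS, Lemma 3.2]. The approximate-unit step in that lemma appears in the proof of [KS1, Theorem 3.8], and the substitution that absorbs group elements in Lemma 1 is that of [KS1, Remark 4.4]. Compressions of cross terms by support projections also occur in [O].

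## 2. Two standard tools

### Cuntz comparison

For $a,b\in B_+$, write $a\precsim b$ if $a$ lies in the closure of $\{r^*br:r\in B\}$. Comparison is always taken in $B$, also for elements of $A$. The relation is transitive. For fixed $b$, the set $\{a:a\precsim b\}$ is closed, and it is stable under $a\mapsto m^*am$ for every multiplier $m$ of $B$.

We use the following familiar fact (compare [R, Section 2]). For $a,b\in B_+$ and $\delta\ge0$,
$$a\le b+\delta1\quad\Longrightarrow\quad (a-\delta)_+\precsim b. \tag{2}$$
To prove it for $\delta=0$, put $r_n=(b+1/n)^{-1/2}a^{1/2}$. Then
$$\|a-r_n^*br_n\|=\|(1+nb)^{-1/2}a(1+nb)^{-1/2}\|\le\|b(1+nb)^{-1}\|\le 1/n .$$
In general, put $h_n=(a-\delta)_+^{1/n}$. Then $(a-\delta)_+^{1+2/n}\le h_nbh_n\precsim b$. Apply the case $\delta=0$ and let $n\to\infty$.

### Properly outer automorphisms

**Fact** (Olesen–Pedersen [OP, Lemma 7.1]; see also Kishimoto [K]). *Let $D\neq0$ be a separable or commutative C\*-algebra, and let $\alpha_1,\dots,\alpha_n$ be properly outer automorphisms of $D$. For $d_0\in D_+$, $d_1,\dots,d_n\in D$ and $\varepsilon>0$, there is $x\in D_+$ of norm one with*
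$$\|xd_0x\|>\|d_0\|-\varepsilon,\qquad \|xd_j\alpha_j(x)\|<\varepsilon\quad(1\le j\le n).$$

The cited lemma is the separable case. For $D=C_0(X)$, write $\alpha_j(f)=f\circ\varphi_j$. The fixed-point set of $\varphi_j$ is closed. It has empty interior, since $\alpha_j$ is not the identity on any nonzero ideal. Hence the nonempty open set $\{d_0>\|d_0\|-\varepsilon\}$ contains a point $p$ moved by every $\varphi_j$. Choose a neighbourhood $V$ of $p$ with $\varphi_j(V)\cap V=\emptyset$ for all $j$. Any $x\in C_0(X)$ supported in $V$ with $0\le x\le1=x(p)$ works.

## 3. The proof

Throughout this section the action is $G$-separating. Outerness is first used in Lemma 4, and exactness only after it. The index $i$ ranges over $\{1,2\}$.

### Removing a cross term

Let $M=\{au_g:a\in A,\ g\in G\}$ be the set of *monomials*. It contains $A$, is closed under products and adjoints, and satisfies $x^*x\in A$ for $x\in M$. Finite sums of monomials are dense in $B$.

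Represent $B$ faithfully on a Hilbert space $H$. For $y\in B$, let $[y]$ be the projection onto $\overline{yH}$.

**Lemma 1.** *Every $c\in B$ has the following property. For all $x_1,x_2\in M$ and $\varepsilon>0$, there are $y_i\in x_iM$ with*
$$\|y_i^*y_i-x_i^*x_i\|<\varepsilon,\qquad \|[y_1]\,c\,[y_2]\|<\varepsilon .$$

*Proof.* Let $C$ be the set of $c\in B$ with this property. It is norm closed, because projections are contractions.

It is also closed under addition. Given $c,c'\in C$, choose $y_i\in x_iM$ for the data $(c,x_1,x_2,\varepsilon/2)$, and then choose $y_i'\in y_iM$ for the data $(c',y_1,y_2,\varepsilon/2)$. Since $[y_i']\le[y_i]$, the second choice preserves the estimate for $c$. So the $y_i'$ work for $c+c'$.

It remains to show that $M\subseteq C$. Let $c,x_1,x_2\in M$ and $\delta=\min(1,\varepsilon/2)$. Put $a_i=x_i^*x_i\in A_+$, and write $x_1^*cx_2=du_k$ with $d\in A$ and $k\in G$. Apply $G$-separation to $a_1$, $\sigma_k(a_2)$ and $d$, with tolerance $\delta^2$, to obtain $s,t,g,h$. Put
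$$z_1=x_1su_g\in x_1M,\qquad z_2=x_2u_k^*tu_{hk}\in x_2M .$$
Then
$$z_1^*z_1=u_g^*(s^*a_1s)u_g,\qquad z_2^*z_2=u_{hk}^*\big(t^*\sigma_k(a_2)t\big)u_{hk},\qquad z_1^*cz_2=u_g^*(s^*dt)u_{hk}.$$
Hence $\|z_i^*z_i-a_i\|<\delta^2$ and $\|z_1^*cz_2\|<\delta^2$.

Let $f(\xi)=0$ for $0\le \xi\le\delta$, and $f(\xi)=(1-\delta/\xi)^{1/2}$ for $\xi\ge\delta$. Set
$$y_i=z_if(z_i^*z_i)=f(z_iz_i^*)z_i .$$
Since $f(z_i^*z_i)\in A$, the first expression shows that $y_i\in x_iM$. It also gives $y_i^*y_i=(z_i^*z_i-\delta)_+$, so $\|y_i^*y_i-a_i\|<\delta+\delta^2\le\varepsilon$.

The second expression shows that the range of $y_i$ lies in the spectral subspace of $z_iz_i^*$ for $[\delta,\infty)$. Thus $\delta[y_i]\le z_iz_i^*$, and so $\delta^{1/2}\|T[y_i]\|\le\|Tz_i\|$ for every bounded operator $T$ on $H$. Using this once on each side of $c$, we get
$$\|[y_1]\,c\,[y_2]\|\le\delta^{-1}\|z_1^*cz_2\|<\delta<\varepsilon. \qquad\blacksquare$$

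**Lemma 2.** *Let $a_i\in A_+$ and $b_i\in B_+$ satisfy $a_i\precsim b_i$. For every $c\in B$ and $\varepsilon>0$, there are $t_1,t_2\in B$ with*
$$\|t_i^*b_it_i-a_i\|<\varepsilon,\qquad\|t_1^*ct_2\|<\varepsilon .$$

*Proof.* Put $K=2+\max_i\|a_i\|$, and choose $\delta\in(0,1)$ with $(K+2)\delta<\varepsilon$. Define elements of $A_+$ by functional calculus:
$$p_i=\min(1,a_i/\delta),\qquad x_i=(a_i-\delta)_+^{1/2}.$$
Then $p_ix_i=x_i$. Also $p_i\le a_i/\delta\precsim b_i$, so by (2) there are $r_i\in B$ with $\|r_i^*b_ir_i-p_i\|<\delta$.

Apply Lemma 1 to the data $(r_1^*cr_2,x_1,x_2,\delta)$. The resulting $y_i\in x_iM$ satisfy $p_iy_i=y_i$ and $\|y_i^*y_i-a_i\|<2\delta$. In particular $\|y_i\|^2\le K$. For $t_i=r_iy_i$ we obtain
$$\|t_i^*b_it_i-a_i\|\le\|y_i^*(r_i^*b_ir_i-p_i)y_i\|+\|y_i^*y_i-a_i\|<(K+2)\delta<\varepsilon$$
and
$$\|t_1^*ct_2\|\le\|y_1\|\,\|[y_1]\,r_1^*cr_2\,[y_2]\|\,\|y_2\|\le K\delta<\varepsilon. \qquad\blacksquare$$

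### The ideal below a positive element

**Lemma 3.** *For $b\in B_+$, the set $J_b=\{x\in A:x^*x\precsim b\}$ is an invariant ideal of $A$. Its positive cone is $\{a\in A_+:a\precsim b\}$.*

*Proof.* Let $a_1,a_2\in A_+$ with $a_i\precsim b$. For each $\varepsilon>0$, Lemma 2 with $b_1=b_2=c=b$ gives $t_1,t_2$ such that
$$\|(t_1+t_2)^*b(t_1+t_2)-(a_1+a_2)\|<4\varepsilon .$$
Hence $a_1+a_2\precsim b$.

Now let $x,y\in J_b$, $z\in A$ and $g\in G$. We have
$$\begin{aligned}(x+y)^*(x+y)&\le2(x^*x+y^*y), & (zx)^*(zx)&\le\|z\|^2x^*x,\\ (xz)^*(xz)&=z^*(x^*x)z, & \sigma_g(x)^*\sigma_g(x)&=u_g(x^*x)u_g^* .\end{aligned}$$
Each right-hand side is Cuntz below $b$. By (2), the elements $x+y$, $zx$, $xz$ and $\sigma_g(x)$ lie in $J_b$. The set $J_b$ is also closed and stable under scalar multiplication, so it is an invariant ideal.

Finally, $a\in A_+$ lies in the ideal $J_b$ if and only if $a^{1/2}$ does, that is, if and only if $a\precsim b$. $\blacksquare$

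**Lemma 4.** *Suppose also that $A$ is separable or commutative and that the action is residually properly outer. Then $E(b)\in J_b$ for every $b\in B_+$.*

*Proof.* Let $a=E(b)$ and let $\pi\colon A\to A/J_b$ be the quotient map. Suppose that $\|\pi(a)\|=3\delta>0$.

Since $E(b-a)=0$, there are $d_1,\dots,d_n\in A$ and $g_1,\dots,g_n\in G\setminus\{1\}$ with
$$\Big\|b-a-\sum_jd_ju_{g_j}\Big\|<\delta .$$
Apply the Fact in $A/J_b$, and lift the resulting element to a positive contraction $x\in A$. With a small enough tolerance, this gives
$$\|\pi(xax)\|>2\delta,\qquad \sum_j\|\pi(xd_j\sigma_{g_j}(x))\|<\delta. \tag{3}$$

Recall that $\|\pi(w)\|=\lim_\lambda\|(1-e_\lambda)w\|$ for $w\in A$, where $(e_\lambda)$ is an approximate unit of positive contractions for $J_b$. So for large $\lambda$, the contraction $y=x(1-e_\lambda)\in A$ satisfies
$$\sum_j\|y^*d_ju_{g_j}y\|\le\sum_j\|(1-e_\lambda)xd_j\sigma_{g_j}(x)\|<\delta .$$
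It follows that $\|y^*by-y^*ay\|<2\delta$. By (2),
$$(y^*ay-2\delta)_+\precsim y^*by\precsim b .$$
The left-hand side lies in $A_+$, hence in $J_b$ by Lemma 3. Therefore $\|\pi(y^*ay)\|\le2\delta$. Since $\pi(y)=\pi(x)$, this contradicts (3). $\blacksquare$

### Proof of the Theorem

Let $b\in B_+$. By Lemma 4, the image of $b$ in $(A/J_b)\rtimes_rG$ has conditional expectation zero. By faithfulness, this image is zero. Exactness now gives $b\in J_b\rtimes_rG$.

An approximate unit $(e_\lambda)$ of $J_b$ is also one for $J_b\rtimes_rG$, and this ideal contains $b^{1/2}$. Together with Lemma 3, this gives
$$b^{1/2}e_\lambda b^{1/2}\to b,\qquad e_\lambda\in A_+,\qquad e_\lambda\precsim b. \tag{4}$$

Now let $b_1,b_2\in B_+$, $c\in B$ and $\varepsilon>0$. By (4), there are $a_i\in A_+$ with
$$a_i\precsim b_i,\qquad\|b_i^{1/2}a_ib_i^{1/2}-b_i\|<\varepsilon/2 .$$
Take $t_1,t_2$ from Lemma 2, with tolerance $\eta=\varepsilon/(2+2\|b_1\|+2\|b_2\|)$, and put $s_i=t_ib_i^{1/2}$. Then
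$$\|s_i^*b_is_i-b_i\|<\|b_i\|\eta+\varepsilon/2<\varepsilon,\qquad \|s_1^*cs_2\|\le\|b_1\|^{1/2}\|b_2\|^{1/2}\eta<\varepsilon .$$
This is (1). $\blacksquare$

## 4. Two remarks on the hypotheses

**Exactness.** Lemmas 1–4 do not use exactness. So for every residually properly outer, $G$-separating action on a separable or commutative algebra, exact or not,
$$E(b)\precsim b\qquad\text{for all }b\in B_+ .$$
This is the comparison that appears as a condition in [RS, Proposition 2.1].

**Separability.** The assumptions that $A$ is separable or commutative and that the action is residually properly outer are used only to obtain (3). The same proof therefore works for arbitrary $A$, provided that the conclusion of the Fact holds in every nonzero quotient of $A$ by an invariant ideal, for the automorphisms induced by $\sigma_g$, $g\neq1$. This is a condition of the residual aperiodicity type considered in [KM].
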